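\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\tOm}{\widetilde\Omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Optimal rates on polyhedral domains]{Barycentric rescaling and
optimal finite element rates on polyhedral domains of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


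\begin{abstract}
We prove that Lagrange finite elements of any degree $m$ converge at the
optimal rate, on explicit conforming simplicial meshes, on every bounded
polyhedral domain in $\RR^n$, $n\ge2$. The $H^1$ error is at most a
constant times $\dim(S_N)^{-m/n}\|f\|_{H^{m-1}}$, where $S_N$ is the
finite element space and $f$ is the right hand side. Neither the rate
nor the required smoothness of $f$ differs from the smooth case. The
result covers second order elliptic systems, arbitrary mixed boundary
conditions, polyhedral interfaces with multiple junctions, and
non-Lipschitz domains with cracks. Estimates of this form were known in
the plane and for the Dirichlet Laplacian in dimension three. The proof
uses the action of $\RR^{n+1}$ that rescales the barycentric coordinates
of a triangulation. We show that the solution is a differentiable vector
for this action, with a small gain in weighted norms, and we build both
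the meshes and the approximation operator from the same action. We end
with a matching lower bound and with applications to eigenvalues and to
elasticity.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Solutions of elliptic problems on a polyhedral domain
$\Omega\subset\RR^n$ are singular along its low dimensional faces, and
this slows down the finite element method. We study whether the loss can
always be repaired by the choice of the mesh. More precisely, let $u$
solve a second order elliptic problem with right hand side $f$, and fix
a degree $m\ge1$. One asks for conforming simplicial meshes $\cT_N$,
independent of $f$, such that the Galerkin approximations $u_N$ in the
spaces $S_N$ of continuous piecewise polynomials of degree $m$ satisfy
\begin{equation}\label{eq.goal}
 \|u-u_N\|_{H^1(\Omega)}\le C\dim(S_N)^{-m/n}\,\|f\|_{H^{m-1}(\Omega)}.
\end{equation}
We construct such meshes for all $n\ge2$, all $m\ge1$, and all bounded
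polyhedral domains (Theorem~\ref{thm.main}). We allow systems, any
distribution of Dirichlet and natural conditions among the faces, and
coefficients that jump across arbitrary polyhedral interfaces.

In the plane, graded meshes go back to Babu\v{s}ka \cite{Babuska}.
Estimate \eqref{eq.goal} is proved there in \cite{BNZ2D} and, for mixed
and transmission problems, in \cite{LMN}. In dimension three, shape
regular refinement is in general not enough, because it spends too many
elements along the edges \cite{ApelBook,ASW}. Apel and Nicaise \cite{AN}
obtained the optimal rate for the Dirichlet Laplacian on anisotropic
meshes, for $m=1$ and $f\in L^p$, $p>2$. For the same problem,
\eqref{eq.goal} is due to B\u{a}cu\c{t}\u{a}, Nistor, and Zikatanov
\cite{BNZ3D} if $m\ge2$ and to Apel, Lombardi, and Winkler \cite{ALW} if
$m=1$. See \cite{Li} for another family of meshes and \cite{BCD,CDN} for
anisotropic regularity in dimension three.

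In arbitrary dimension, well-posedness in isotropic weighted spaces was
proved in \cite{BMNZ}, provided that the interface is smooth and no two
Neumann faces are adjacent. Isotropic estimates do not yield
\eqref{eq.goal}, and the survey \cite{BMN} states that estimate only for
$n=2,3$. There are also tensor product approximation results on cubes
\cite{DS,Nitsche}. To our knowledge, \eqref{eq.goal} on general
polyhedral domains is new for $n\ge4$, already for the Dirichlet
Laplacian and $m=1$. For $n=3$, it appears to be new for general mixed
and transmission problems.

Here is an outline of the method. Multiplying the barycentric
coordinates of a simplex by positive numbers, and normalizing, moves the
simplex by a projective map that preserves all its faces. On a suitably
colored triangulation these maps fit together to an action of
$\RR^{n+1}$. The action preserves the energy space, the boundary
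conditions, and the interfaces, so the variational problem can be
differentiated along it. One weighted energy estimate then gives all the
regularity that we need. There is no induction over the strata of
$\Omega$, and no singular exponent has to be computed. The meshes are
tensor products in the projective coordinates in which the action is
diagonal. The solution is too rough for nodal interpolation, so we first
average it over a small neighborhood of the identity in the group.

Several of the ingredients have precedents. Differentiation along edges
and along dilations at vertices is the source of anisotropic regularity
in \cite{BNZ3D,BCD}; our action replaces these local symmetries by
global ones. The meshes of \cite{AN,ALW} are already cut out, in part,
by pencils of planes. The weighted estimate is a relative of Meyers'
theorem \cite{Meyers}, and we prove it by Widman's hole filling
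\cite{Widman}. Smoothing by group averages is G{\aa}rding's device
\cite{Garding}, and the directional stability of Lagrange interpolation
is in the spirit of \cite{ApelBook,AD}.

Section~\ref{sec.prelim} fixes the class of domains and problems and
contains two elementary lemmas on triangulations.
Section~\ref{sec.constr} introduces the group action, the associated
function spaces, and the meshes. The main results are in
Section~\ref{sec.main}, where we prove in turn the weighted estimate,
the regularity theorem, the approximation theorem, and the error bound.
Section~\ref{sec.compl} shows that the rate cannot be improved and
treats eigenvalues, boundary data, and examples.

\subsection*{Conventions}
Functions are real, with values in $\RR^d$ for a fixed $d\ge1$, unless
they are clearly scalar or matrix valued. We write $\|\cdot\|$ for the
norm of $L^2(\Omega)$ and $Dv:=(v,\nabla v)$. Simplices are closed, and
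a \emph{facet} is a face of dimension $n-1$. The letter $C$ denotes
constants that may depend on the problem, on $m$, and on the grading
parameter $\gamma$, but never on the level of refinement or on the data.

\section{Preliminaries on polyhedral domains}\label{sec.prelim}

This section describes the setting and collects the facts on
triangulations that will be used later.

\subsection{Polyhedral domains and notation}
Let $K$ be a finite simplicial complex in $\RR^n$, $n\ge2$, in which
every simplex is a face of an $n$-simplex. Let $\cT^0$ be the set of its
$n$-simplices.

\begin{definition}\label{def.domain}
A \emph{polyhedral domain} is an open set $\Omega\subset\RR^n$ that, for
some such $K$, is a union of relative interiors of simplices of $K$ and
contains the interior of every $T\in\cT^0$. A facet is \emph{inner} if
its relative interior lies in $\Omega$. A \emph{side} is a pair $(T,F)$,
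where $T\in\cT^0$ and $F$ is a facet of $T$ that is not inner.
\end{definition}

No Lipschitz or manifold condition is imposed. A facet may give two
sides, in which case it is part of a crack. We fix an arbitrary set of
sides, possibly empty, and call them the \emph{Dirichlet sides}.

We write $H^k(\cT^0):=\bigoplus_{T\in\cT^0}H^k(T)$. A function belongs
to $H^1(\Omega)$ exactly when it belongs to $H^1(\cT^0)$ and its two
traces on each inner facet agree. Indeed, almost every line parallel to
a coordinate axis misses the $(n-2)$-skeleton of $K$. The energy space
is
\[
 V:=\{v\in H^1(\Omega):\ v|_T \text{ has zero trace on } F
 \text{ for all Dirichlet sides } (T,F)\}.
\]

Let $\tOm$ be obtained from the disjoint union of the simplices
$T\in\cT^0$ by gluing along the inner facets only. Each $T$ embeds in
$\tOm$. By construction, $\tOm$ has the following \emph{chain property}:
two simplices that contain a point $z\in\tOm$ are joined by a chain of
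at most $\#\cT^0$ simplices in which consecutive members share an inner
facet containing $z$.

\begin{notation}\label{not.color}
After one barycentric subdivision, we may assume that the vertices of
$K$ are colored by $0,\dots,n$, and that each $T\in\cT^0$ has exactly
one vertex $p_i$ of color $i$. Let $\lambda_i$ be the continuous
piecewise affine function equal to $1$ at the vertices of color $i$ and
to $0$ at the others. Then $\lambda=(\lambda_0,\dots,\lambda_n)$
identifies each $T$ with the standard simplex $\Delta$. In particular,
every triangulation of $\Delta$ pulls back to a conforming triangulation
of $\overline\Omega$, and of $\tOm$.
\end{notation}

The embedding $H^1(T)\subset L^{2n/(n-1)}(T)$ and H\"older's inequality
give
\begin{equation}\label{eq.hardy}
 \|\lambda_i^{-\eps}v\|\le C\|v\|_{H^1(\cT^0)},\qquad 0\le\eps<1/(2n).
\end{equation}

\subsection{The variational problem}\label{ssec.problem}
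Fix $m\ge1$ and consider the bilinear form
\[
 B(u,v):=\int_\Omega A\,Du\cdot Dv\,dx,\qquad u,v\in V.
\]
It may contain lower order terms and need not be symmetric. We assume
throughout:
\begin{enumerate}
\item[(A1)] the matrix function $A$ is of class $C^m$ on each
 $T\in\cT^0$, up to its boundary;
\item[(A2)] $B(v,v)\ge c_0\|v\|_{H^1}^2-c_1\|v\|^2$ on $V$, with $c_0>0$
 and $c_1\ge0$;
\item[(A3)] if $u\in V$ and $B(u,v)=0$ for all $v\in V$, then $u=0$.
\end{enumerate}
The inclusion $V\subset L^2(\Omega)$ is compact, by Rellich's theorem on
each simplex. Hence $B$ defines an isomorphism $V\to V^*$, and the
transposed form also satisfies (A1)--(A3). Given $f$ and $G$ in $L^2$,
we study the unique $u\in V$ such that
\begin{equation}\label{eq.problem}
 B(u,v)=\int_\Omega (f\cdot v+G\cdot\nabla v)\,dx
 \qquad\text{for all }v\in V.
\end{equation}

\subsection{Kuhn triangulations and interpolation}
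Let $R=\prod_{i=1}^n[a_i,a_i+h_i]$ be a box with coordinates $y$, and
put $\xi_i:=(y_i-a_i)/h_i$. The \emph{Kuhn triangulation} of $R$
\cite{Freudenthal,Kuhn} consists of the $n!$ simplices
$\{1\ge\xi_{\pi(1)}\ge\dots\ge\xi_{\pi(n)}\ge0\}$, where $\pi$ runs
through the permutations. It does not depend on the order of the
coordinates, and it induces the Kuhn triangulation on each face of $R$.

The \emph{nodes} of $R$ are its points with $m\xi\in\ZZ^n$. They are the
Lagrange nodes of degree $m$ of the Kuhn simplices. A function $\zeta$
on the nodes thus has a unique continuous interpolant $I\zeta$ that is a
polynomial of degree at most $m$ on each Kuhn simplex. The restriction
of $I\zeta$ to a face of $R$ is the interpolant of the values on that
face.

\begin{lemma}\label{lem.kuhn}
For $1\le k\le n$, and with constants depending only on $m$, $n$, and
$d$:
\begin{enumerate}[(i)]
\item $\|\pa_kI\zeta\|_{L^\infty(R)}\le
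 Ch_k^{-1}\max|\zeta(z)-\zeta(z')|$, the maximum being over the pairs of
 nodes that differ only in the $k$th coordinate.
\item If $w$ is smooth on $R$, then
\[
 |R|^{1/2}\,\|\pa_k(w-Iw)\|_{L^\infty(R)}\le
 C\sum_{m\le|\alpha|\le m+n}h^\alpha\|\pa^\alpha\pa_kw\|_{L^2(R)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are invariant under rescaling of the axes, so let $R$ be
the unit cube. Suppose that $\zeta$ does not depend on $\xi_k$. The
projection that forgets $\xi_k$ maps each Kuhn simplex onto a Kuhn
simplex of the $(n-1)$-cube, and nodes to nodes. By uniqueness, $I\zeta$
is the pull-back of the interpolant on the $(n-1)$-cube, so
$\pa_kI\zeta=0$. The two sides of (i) are seminorms on a finite
dimensional space, and the left one vanishes whenever the right one
does. This proves (i).

By (i) and Sobolev's inequality,
$\|\pa_k(w-Iw)\|_{L^\infty}\le C\|\pa_kw\|_{H^{m+n}}$. The left hand
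side does not change if we subtract from $w$ a polynomial $P$ of degree
at most $m$. Since $\pa_kP$ is an arbitrary polynomial of degree at most
$m-1$, the Bramble--Hilbert lemma gives (ii).
\end{proof}

\subsection{Uniform refinements}\label{ssec.uniform}
Identify $\Delta$ with $\{1\ge\xi_1\ge\dots\ge\xi_n\ge0\}$ by
$\lambda_i=\xi_i-\xi_{i+1}$, where $\xi_0=1$ and $\xi_{n+1}=0$. Let
$1/t$ be a positive integer. The hyperplanes $\xi_i\in t\ZZ$ and
$\xi_i-\xi_l\in t\ZZ$ cut $\Delta$ into Kuhn simplices of cubes of side
$t$. Let $\cU_t$ be the resulting triangulation of $\tOm$. Up to
translation and dilation by $t$, its simplices have finitely many
shapes. On each of them, $\lambda_i$ stays between two consecutive
multiples of $t$ and takes only these two values at the vertices.

For a vertex $z\in\tOm$ of $\cU_t$, let $\varphi_z$ be its hat function,
and let $\omega_z$ be the union of the simplices of $\cU_t$ that contain
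$z$. The number of these simplices is bounded independently of $t$.

\begin{lemma}\label{lem.poincare}
Let $q:=2n/(n+1)$. For each $w\in V$ and each vertex $z$ of $\cU_t$,
there is a constant $c_z\in\RR^d$ such that $\varphi_z(w-c_z)\in V$ and
\[
 \|w-c_z\|_{L^2(\omega_z)}^2\le Ct\,\|\nabla w\|_{L^q(\omega_z)}^2 .
\]
\end{lemma}

\begin{proof}
Let $\sigma\in\cU_t$, and let $w_F$ be the mean of the trace of
$w|_\sigma$ on a facet $F$ of $\sigma$. The Sobolev--Poincar\'e
inequality and scaling give
$\|w-w_F\|_{L^2(\sigma)}\le Ct^{1/2}\|\nabla w\|_{L^q(\sigma)}$. The
same bound follows for $t^{n/2}|w_F-w_{F'}|$, if $F'$ is another facet
of $\sigma$. The simplices of $\omega_z$ are connected through facets on
which the two traces of $w$ agree. Inside one $T\in\cT^0$ this holds by
convexity, and one passes between different $T$ by the chain property.
The asserted inequality therefore holds with $c_z=w_F$, for any facet
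$F$ of any simplex of $\omega_z$.

If $z$ lies on a Dirichlet side, we take $F$ in that side, so that
$c_z=0$. Otherwise $\varphi_z$ vanishes on all Dirichlet sides, and any
$F$ will do.
\end{proof}

\section{Constructions with barycentric coordinates}\label{sec.constr}

We now use the functions $\lambda_i$ to define a group action and a
family of meshes.

\subsection{The rescaling action}
For $s=(s_0,\dots,s_n)\in\RR^{n+1}$ and $T\in\cT^0$, define
$\Phi_s:T\to T$ by
\[
 \lambda_i(\Phi_s(x))=\frac{e^{s_i}\lambda_i(x)}
 {\sum_l e^{s_l}\lambda_l(x)} .
\]
This is a smooth action of $\RR^{n+1}$ on the closed simplex $T$. It
preserves every face, and the actions on two simplices agree on their
intersection. Consequently $U_sv:=v\circ\Phi_s$ defines a group of
bounded operators on $L^2(\Omega)$ and on $V$. Since
$\lambda_i\circ\Phi_s$ is comparable to $\lambda_i$, we also have
\begin{equation}\label{eq.Ubounded}
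 \|\lambda_i^{-\eps}DU_sv\|\le C\|\lambda_i^{-\eps}Dv\|,
 \qquad |s|\le1,\quad 0\le\eps\le1 .
\end{equation}
The generators of the action are the commuting vector fields
\begin{equation}\label{eq.X}
 X_i(x)=\lambda_i(x)\,(p_i-x),\qquad x\in T,\quad 0\le i\le n.
\end{equation}
They span $\RR^n$ at the interior points of $T$. It will be important
that $|X_i|\le C\lambda_i$.

For $\alpha\in\ZZ_+^{n+1}$, the derivative $X^\alpha v$ is taken in the
sense of distributions in the interior of each $T$. If $s\mapsto U_sv$
is of class $C^k$ with values in $L^2$ or in $V$, then
$\pa_s^\alpha U_sv=U_sX^\alpha v$ for $|\alpha|\le k$.

\begin{definition}\label{def.spaces}
Let $\cK^k$ be the space of those $f$ for which $s\mapsto U_sf$ is of
class $C^k$ with values in $L^2(\Omega)$, with the norm
$\sum_{|\alpha|\le k}\|X^\alpha f\|$.

Call a pair $(\alpha,i)$ \emph{admissible} if either $|\alpha|\le m-1$,
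or $|\alpha|=m$ and $\alpha_i\ge1$. For $0<\eps\le1$, let $\cW^m_\eps$
be the space of those $u$ for which $s\mapsto U_su$ is of class $C^m$
with values in $V$ and
\[
 \|u\|_{\cW^m_\eps}:=\sum_{(\alpha,i)\text{ admissible}}
 \|\lambda_i^{-\eps}DX^\alpha u\|<\infty .
\]
\end{definition}

This norm dominates $\|X^\alpha u\|_{H^1}$ for all $|\alpha|\le m$. By
the density of smooth functions on each simplex, $H^k(\cT^0)$ embeds
continuously in $\cK^k$.

\subsection{Projective cubes and graded meshes}\label{ssec.mesh}
Put $\rho:=\max_l\lambda_l$. For $T\in\cT^0$ and $0\le j\le n$, the set
$Q:=\{x\in T:\lambda_j(x)=\rho(x)\}$ will be called a \emph{cell}. The
functions
\[
 y_i:=\lambda_i/\lambda_j,\qquad i\ne j,
\]
identify $Q$ with $[0,1]^n$. This identification is a smooth projective
map, so it takes simplices to simplices. On $Q$ we have
\begin{equation}\label{eq.cell}
 X_i=y_i\pa_{y_i},\qquad \frac{y_i}{n+1}\le\lambda_i\le y_i
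 \quad(i\neq j),\qquad
 \rho=\Big(1+\sum_{i\ne j}y_i\Big)^{-1}.
\end{equation}
The cells of $T$ with indices $j$ and $l$ meet along the face $y_l=1$ of
the first and the face $y_j=1$ of the second. Their remaining
coordinates agree there.

\begin{definition}\label{def.mesh}
Let $\gamma\ge1$, let $N\ge1$ be an integer, and put
$t_k:=(k/N)^\gamma$ for $0\le k\le N$. Divide each cell into $N^n$ boxes
by the hyperplanes $y_i=t_k$, and give each box its Kuhn triangulation
in the coordinates $y$. The resulting mesh is denoted $\cT_N$. We let
$S_N$ be the space of those $v\in V$ that are polynomials in $x$, of
degree at most $m$, on every simplex of $\cT_N$.
\end{definition}

The triangulations of neighboring boxes and cells match. Hence $\cT_N$
is a conforming mesh of straight simplices that refines $\cT^0$. It has
$(n+1)!\,N^n\,\#\cT^0$ elements, and so
\begin{equation}\label{eq.dim}
 \dim(S_N)\le CN^n .
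\end{equation}

\begin{remark}\label{rem.poly}
The polynomials of degree at most $m$ in $x\in T$ are the homogeneous
polynomials of degree $m$ in $\lambda$. Thus, on a simplex contained in
a cell, $v$ has degree at most $m$ in $x$ if and only if $\rho^{-m}v$ is
a polynomial of degree at most $m$ in $y$. Moreover, multiplication by
$\rho^{m}$ is an isomorphism of $V$. We may therefore interpolate in the
coordinates $y$ and still obtain ordinary Lagrange finite element
functions.
\end{remark}

\section{Regularity and optimal approximation}\label{sec.main}

We first show that solutions belong to $\cW^m_\eps$, and then that all
elements of this space are approximated by $S_N$ to order $N^{-m}$.

\subsection{A weighted energy estimate}
The next proposition says that the energy of a solution cannot
concentrate near the facets of $K$.

\begin{proposition}\label{prop.weight}
There is $\eps\in(0,1/(2n))$, depending only on the geometry,
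$\|A\|_{L^\infty}$, $c_0$, and $c_1$, with the following property. If
$w\in V$ and
\[
 B(w,v)=\int_\Omega(g\cdot v+H\cdot\nabla v)\,dx
 \qquad\text{for all }v\in V,
\]
where $g,H\in L^2$, then, for each $i$,
\[
 \|\lambda_i^{-\eps}Dw\|\le
 C\big(\|w\|_{H^1}+\|g\|+\|\lambda_i^{-\eps}H\|\big).
\]
\end{proposition}

\begin{proof}
The principal part of $B$ satisfies (A2), with other constants. Moving
the lower order terms to the right hand side changes $g$ by $O(|Dw|)$
and $H$ by $O(|w|)$. In view of \eqref{eq.hardy}, we may thus assume
that $B$ equals its principal part, and we need only estimate
$\lambda_i^{-\eps}\nabla w$. Condition (A3) will not be used.

Let $z$ be a vertex of $\cU_t$. Write $\varphi=\varphi_z$ and
$w'=w-c_z$, as in Lemma~\ref{lem.poincare}. Then $\varphi w'$ and
$\varphi^2w'$ belong to $V$, and
\[
 |B(\varphi w',\varphi w')-B(w,\varphi^2w')|\le
 C\int_{\omega_z}\big(t^{-2}|w'|^2+t^{-1}|w'|\,|\varphi\nabla w|\big).
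\]
Apply (A2) to $\varphi w'$, test the equation with $\varphi^2w'$, and
use Young's inequality. This gives the Caccioppoli inequality
\begin{equation}\label{eq.cacc}
 \int\varphi_z^2|\nabla w|^2\le
 C\int_{\omega_z}\big(t^{-2}|w'|^2+|H|^2+t^2|g|^2\big).
\end{equation}
Let $0<\theta\le1/2$ and
$\omega_z':=\omega_z\cap\{\lambda_i<\theta t\}$. We have
$|\omega_z'|\le C\theta t^n$, $|\omega_z|\le Ct^n$, and $2/q-1=1/n$.
Lemma~\ref{lem.poincare} and H\"older's inequality, on $\omega_z'$ and
on its complement, yield
\begin{equation}\label{eq.split}
 t^{-2}\int_{\omega_z}|w'|^2\le
 C\theta^{1/n}\int_{\omega_z'}|\nabla w|^2
 +C\int_{\omega_z\smallsetminus\omega_z'}|\nabla w|^2 .
\end{equation}

We sum over the vertices with $\lambda_i(z)=0$. Their sets $\omega_z$
lie in $\{\lambda_i\le t\}$ and overlap at most $n+1$ times. Their hat
functions add up to $1-\lambda_i/t$ on that set, so the sum of their
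squares is at least $1/(4n+4)$ on $\{\lambda_i\le t/2\}$. Put
\[
 E(t):=\int_{\{\lambda_i<t\}}|\nabla w|^2,\qquad
 r(t):=\int_{\{\lambda_i<t\}}|H|^2+t^2\|g\|^2 .
\]
From \eqref{eq.cacc} and \eqref{eq.split} we obtain
\[
 E(\theta t)\le C_*\big(\theta^{1/n}E(\theta t)+E(t)-E(\theta t)
 +r(t)\big),
\]
with $C_*$ independent of $t$ and $\theta$. Fix $\theta$ such that
$1/\theta$ is an integer and $C_*\theta^{1/n}\le1/2$. Then
\begin{equation}\label{eq.decay}
 E(\theta t)\le\kappa E(t)+r(t),\qquad
 \kappa:=\frac{C_*}{C_*+1/2}<1 .
\end{equation}
Choose $0<\eps<1/(2n)$ with $\kappa\theta^{-2\eps}<1$. Take $t=\theta^k$
in \eqref{eq.decay}, multiply by $\theta^{-2\eps(k+1)}$, and sum over
$0\le k\le k_0$. Absorbing the terms that contain $\kappa$ and letting
$k_0\to\infty$, we get
\[
 \sum_{k\ge0}\theta^{-2\eps k}E(\theta^k)\le
 C\Big(\|\nabla w\|^2+\sum_{k\ge0}\theta^{-2\eps k}r(\theta^k)\Big).
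\]
For $0<\lambda_i<1$, the sum of $\theta^{-2\eps k}$ over the $k\ge0$
with $\lambda_i<\theta^k$ is comparable to $\lambda_i^{-2\eps}$. The
last inequality is therefore the desired one.
\end{proof}

From now on, $\eps$ is the number given by
Proposition~\ref{prop.weight}. It does not depend on $m$, and it also
serves for the transposed form.

\subsection{The regularity theorem}
We can now differentiate the problem along the action.

\begin{theorem}\label{thm.reg}
Let $f\in\cK^{m-1}$ and $G\in H^m(\cT^0)$. Then the solution of
\eqref{eq.problem} belongs to $\cW^m_\eps$, and
\[
 \|u\|_{\cW^m_\eps}\le C\big(\|f\|_{\cK^{m-1}}+\|G\|_{H^m(\cT^0)}\big).
\]
\end{theorem}

\begin{proof}
Normalize the sum of the norms of the data to be $1$. Let
$J_s:=\det d\Phi_s$, and let $M_s$ act on $Dv=(v,\nabla v)$ by the
identity on the first component and by $(d\Phi_s)^{-\top}$ on the
second. Both are smooth in $(s,x)\in\RR^{n+1}\times T$, for each $T$.
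Testing \eqref{eq.problem} with $U_{-s}v$ and changing variables gives
\begin{equation}\label{eq.transported}
 \int A_s\,DU_su\cdot Dv=\ell_s(v):=\int(f_s\cdot v+G_s\cdot\nabla v),
 \qquad v\in V,
\end{equation}
where
\[
 A_s=J_sM_s^\top(A\circ\Phi_s)M_s,\qquad f_s=J_sU_sf,\qquad
 G_s=J_s(d\Phi_s)^{-1}U_sG .
\]
A superscript $(\alpha)$ will denote $\pa_s^\alpha$ at $s=0$.

By (A1), $s\mapsto A_s$ is of class $C^m$ with values in $L^\infty$. The
operator $L_s:V\to V^*$ defined by $A_s$ is thus of class $C^m$ in the
operator norm. It is invertible, since $L_s=U_{-s}^*L_0U_{-s}$.

The maps $G\mapsto G_s$ form a group whose generators are
$Z_i=X_i+\operatorname{div}X_i-dX_i$. Hence $s\mapsto G_s$ is of class
$C^m$ in $L^2$, and $G^{(\alpha)}=Z^\alpha G$ is bounded in
$H^{m-|\alpha|}(\cT^0)$. The map $s\mapsto f_s$ is only known to be of
class $C^{m-1}$ in $L^2$. However,
$\int f_s\cdot v=\int f\cdot U_{-s}v$, so for $v\in V$ we have
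\begin{equation}\label{eq.lastder}
 \pa_{s_i}\int f_s\cdot v=-\int f_s\cdot X_iv .
\end{equation}
The right hand side defines a $C^{m-1}$ function of $s$ with values in
$V^*$. Integrating \eqref{eq.lastder} in $s_i$, we conclude that
$s\mapsto\ell_s$ is of class $C^m$ in $V^*$. Therefore
$U_su=L_s^{-1}\ell_s$ is of class $C^m$ in $V$.

It remains to bound $\|\lambda_i^{-\eps}DX^\alpha u\|$ for admissible
$(\alpha,i)$. We use induction on $|\alpha|$, noting that $(\beta,i)$ is
admissible whenever $|\beta|<|\alpha|$. Differentiation of
\eqref{eq.transported} at $s=0$ gives
\[
 B(X^\alpha u,v)=\ell^{(\alpha)}(v)-
 \sum_{\beta\le\alpha,\ \beta\ne\alpha}\binom{\alpha}{\beta}
 \int A^{(\alpha-\beta)}DX^\beta u\cdot Dv .
\]
We claim that the right hand side has the form
$\int(g\cdot v+H\cdot\nabla v)$, with
$\|g\|+\|\lambda_i^{-\eps}H\|\le C$. For the sum over $\beta$, this is
the induction hypothesis. If $|\alpha|\le m-1$, then
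$\ell^{(\alpha)}$ contributes $f^{(\alpha)}\in L^2$ to $g$ and
$G^{(\alpha)}\in H^1(\cT^0)$ to $H$, and we use \eqref{eq.hardy}. If
$|\alpha|=m$, then $\alpha=\alpha'+e_i$ with $|\alpha'|=m-1$, and
\eqref{eq.lastder} gives
\[
 \ell^{(\alpha)}(v)=\int\big(-f^{(\alpha')}\cdot X_iv+
 Z_iG^{(\alpha')}\cdot\nabla v\big).
\]
Since $|X_i|\le C\lambda_i$, this contributes to $H$ a term bounded by
\[
 C\lambda_i\big(|f^{(\alpha')}|+|\nabla G^{(\alpha')}|\big)
 +C|G^{(\alpha')}| ,
\]
and \eqref{eq.hardy} applies to the last summand. The claim follows.
Invertibility of $L_0$ now gives $\|X^\alpha u\|_{H^1}\le C$, and
Proposition~\ref{prop.weight} completes the induction.
\end{proof}

\subsection{The approximation theorem}
The differential equation plays no role in the next result.

\begin{theorem}\label{thm.approx}
Let $\gamma\ge(m+2n)/\eps$. Then, for all $u\in\cW^m_\eps$ and $N\ge1$,
\[
 \inf_{v\in S_N}\|u-v\|_{H^1}\le CN^{-m}\|u\|_{\cW^m_\eps}.
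\]
\end{theorem}

\begin{proof}
We may assume that $N\ge2$ and $\|u\|_{\cW^m_\eps}=1$.

\smallskip
\emph{Step 1: smoothing.} Choose a smooth function $\chi$, supported in
the unit ball of $\RR^{n+1}$, with integral $1$ and with vanishing
moments of orders $1,\dots,m-1$. Put
\[
 \tilde u:=\int\chi(s)\,U_{s/N}u\,ds\ \in V .
\]
Taylor's formula for $s\mapsto U_su$ gives
\begin{equation}\label{eq.smootherr}
 \|u-\tilde u\|_{H^1}\le CN^{-m}.
\end{equation}
For any $\alpha$ and any $\beta\le\alpha$ with $|\beta|\le m$,
\[
 X^\alpha\tilde u=(-N)^{|\alpha-\beta|}
 \int(\pa^{\alpha-\beta}\chi)(s)\,U_{s/N}X^\beta u\,ds .
\]
In particular, $\tilde u$ is smooth in the interior of each
$T\in\cT^0$. Take $|\beta|$ as large as possible with $(\beta,i)$
admissible. By \eqref{eq.Ubounded},
\begin{equation}\label{eq.bernstein}
 \|\lambda_i^{-\eps}DX^\alpha\tilde u\|\le C_\alpha
 \begin{cases}
 N^{\max(|\alpha|-m+1,\,0)}&\text{in all cases},\\
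 N^{\max(|\alpha|-m,\,0)}&\text{if }\alpha_i\ge1 .
 \end{cases}
\end{equation}

\smallskip
\emph{Step 2: bounds on a cell.} Let $w:=\rho^{-m}\tilde u\in V$. On a
cell $Q$ we take derivatives and integrals in the coordinates $y$; the
resulting $L^2$ and $H^1$ norms are equivalent to the original ones.
Indices now run through $\{0,\dots,n\}\smallsetminus\{j\}$. By
\eqref{eq.cell}, the operator $y^\alpha\pa^\alpha$ is a linear
combination of the $X^\beta$, $\beta\le\alpha$. Also,
$X_i\pa_k=\pa_k(X_i-\delta_{ik})$, and $\rho^{-m}$ is a polynomial in
$y$. Hence
\[
 |y^\alpha\pa^\alpha\nabla w|\le
 C\sum_{\beta\le\alpha}|DX^\beta\tilde u| .
\]
Use the second line of \eqref{eq.bernstein} for $\beta=\alpha$ and the
first line for the other terms. We obtain
\begin{equation}\label{eq.sharp}
 \|y_i^{-\eps}y^\alpha\pa^\alpha\nabla w\|_{L^2(Q)}\le CN^{|\alpha|-m}
 \quad\text{if } m\le|\alpha|\le m+n,\ \alpha_i\ge1 .
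\end{equation}
The first line alone gives
\begin{equation}\label{eq.crude}
 \|y_i^{-\eps}y^\alpha\pa^\alpha\nabla w\|_{L^2(Q)}\le CN^{n}
 \quad\text{if }|\alpha|\le n,\text{ for every } i .
\end{equation}
Given $y\in(0,1]^n$, apply the embedding $H^n\subset L^\infty$ on the
rescaled box $\prod_l[y_l/2,y_l]$, and use \eqref{eq.crude} with an $i$
for which $y_i$ is smallest. The result is
\begin{equation}\label{eq.pointwise}
 |\nabla w(y)|\le CN^n\big(\min_ly_l\big)^{\eps}\prod_ly_l^{-1/2}.
\end{equation}
The right hand side is integrable in each single variable. Thus $w|_Q$
has a limit as $y_i\to0$, locally uniformly for the other coordinates in
$(0,1]$. This limit is a continuous representative of the trace. Since
$w\in V$, the limits from the two sides of an inner facet agree at every
such point, and the limit on a Dirichlet side is zero.

\smallskip
\emph{Step 3: nodal values.} The nodes of all the boxes form a finite
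subset of $\tOm$. The smallest positive $y$-coordinate of a node is
$\eta:=N^{-\gamma}/m$. For a node $z\in T$, let $z_T$ be the interior
point of $T$ whose barycentric coordinates are proportional to
$\max(\lambda_l(z),\eta\rho(z))$. In any cell of $T$ that contains $z$,
the point $z_T$ has the coordinates
\[
 \hat y_l:=\max(y_l(z),\eta).
\]
If $z$ is an interior point of $T$, then $z_T=z$. Set $\zeta(z):=0$ if
$z$ lies on a Dirichlet side. Otherwise choose any $T$ containing $z$,
and set $\zeta(z):=w(z_T)$. We claim that, for every $T$ containing $z$,
\begin{equation}\label{eq.choice}
 |\zeta(z)-w(z_T)|\le CN^n\eta^{1+\eps}\prod_l\hat y_l^{-1/2}.
\end{equation}

To see this, fix $j$ with $\lambda_j(z)=\rho(z)$, and use the cell with
index $j$ in all the simplices that contain $z$. The numbers $\hat y_l$
are the same in all these cells. Suppose that $z$ lies on the facet
$\lambda_i=0$ of $T$, so that $\hat y_i=\eta$. Move from $z_T$ to this
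facet by decreasing $y_i$ from $\eta$ to $0$. By \eqref{eq.pointwise},
$w$ changes by at most
\[
 CN^n\int_0^\eta\tau^{\eps-1/2}\,d\tau\ \prod_{l\ne i}\hat y_l^{-1/2}
 \le CN^n\eta^{1+\eps}\prod_l\hat y_l^{-1/2}.
\]
If the facet is inner and is shared with $T'$, the corresponding segment
from $z_{T'}$ has the same end point, and $w$ has the same limit there.
If the facet is a Dirichlet side of $T$, the limit is zero. Now
\eqref{eq.choice} follows from the chain property.

Interpolate $\zeta$ on every box. The function $I\zeta$ so obtained is
continuous on $\tOm$, because the coordinates and the nodes agree on
common faces. It vanishes on the Dirichlet sides. By
Remark~\ref{rem.poly}, $\rho^mI\zeta\in S_N$. In view of
\eqref{eq.smootherr}, it is enough to prove that $e:=w-I\zeta$ satisfies
$\|e\|_{H^1(Q)}\le CN^{-m}$ on each cell $Q$. We split $Q$ into
$Q':=[t_1,1]^n$ and the remaining layer of boxes.

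\smallskip
\emph{Step 4: boxes in $Q'$.} On such a box $R$ we have $I\zeta=Iw$.
Since $t_{k+1}\le2^\gamma t_k$ for $k\ge1$, its sides satisfy
$h_l\le CN^{-1}y_l^{1-1/\gamma}$ for all $y\in R$. If
$m\le|\alpha|\le m+n$, then $|\alpha|/\gamma\le\eps$, and therefore
\[
 h^\alpha\le CN^{-|\alpha|}\,y^\alpha\sum_{i:\ \alpha_i\ge1}y_i^{-\eps},
 \qquad y\in R .
\]
As $e$ vanishes at the vertices of $R$, we have
$\|e\|_{H^1(R)}\le C|R|^{1/2}\|\nabla e\|_{L^\infty(R)}$. We apply
Lemma~\ref{lem.kuhn}(ii), sum the squares over $R$, and use
\eqref{eq.sharp}. This gives
\begin{equation}\label{eq.inner}
 \|e\|_{H^1(Q')}\le C\sum_{m\le|\alpha|\le m+n}
 N^{-|\alpha|}N^{|\alpha|-m}\le CN^{-m}.
\end{equation}

\smallskip
\emph{Step 5: the remaining layer.} Let $R=\prod_l[a_l,b_l]$ be a box
with $a_i=0$ for some $i$, so that $b_i=m\eta$. Put
$\Lambda_R:=N^n\eta^\eps\prod_lb_l^{-1/2}$. For a node $z$ of $R$, the
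point $z_T$ lies in $R$, and $C^{-1}b_l\le\hat y_l\le b_l$ for all $l$.
Let $z$ and $z'$ be nodes of $R$ that differ only in the $k$th
coordinate. Then $z_T$ and $z'_T$ differ only in that coordinate, by at
most $h_k$. By \eqref{eq.pointwise} and \eqref{eq.choice},
\[
 |\zeta(z)-\zeta(z')|\le C(h_k+\eta)\Lambda_R\le Ch_k\Lambda_R ,
\]
since $h_k\ge t_1\ge\eta$. Lemma~\ref{lem.kuhn}(i) and the inequality
$|R|\le\prod_lb_l$ give $\|\nabla I\zeta\|_{L^2(R)}\le CN^n\eta^\eps$.
There are at most $N^n$ boxes. Moreover, \eqref{eq.crude} with
$\alpha=0$ gives
$\|\nabla w\|_{L^2(Q\smallsetminus Q')}\le CN^nt_1^\eps$. Altogether,
\begin{equation}\label{eq.layer}
 \|\nabla e\|_{L^2(Q\smallsetminus Q')}\le CN^{3n/2-\gamma\eps}
 \le CN^{-m}.
\end{equation}
Finally, $Q'\supset[1/2,1]^n$, so Poincar\'e's inequality on the cube
yields
$\|e\|_{L^2(Q)}\le C(\|\nabla e\|_{L^2(Q)}+\|e\|_{L^2(Q')})$. Together
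with \eqref{eq.inner} and \eqref{eq.layer}, this proves the theorem.
\end{proof}

\subsection{The error of the Galerkin method}
The two theorems combine to give our main result. Taking $G=0$ and
recalling that $H^{m-1}(\Omega)\subset\cK^{m-1}$, we obtain from it
estimate \eqref{eq.goal}.

\begin{theorem}\label{thm.main}
Let $\Omega\subset\RR^n$, $n\ge2$, be a polyhedral domain with any set
of Dirichlet sides. Let $m\ge1$, let $B$ satisfy {\rm(A1)--(A3)}, and
let $\gamma\ge(m+2n)/\eps$. There are $N_0$ and $C$ with the following
property. For $N\ge N_0$, $f\in\cK^{m-1}$, and $G\in H^m(\cT^0)$,
problem \eqref{eq.problem} has a unique Galerkin approximation
$u_N\in S_N$, and
\[
 \|u-u_N\|_{H^1}+N\|u-u_N\|\le
 CN^{-m}\big(\|f\|_{\cK^{m-1}}+\|G\|_{H^m(\cT^0)}\big).
\]
Here $N^{-m}\le C\dim(S_N)^{-m/n}$. If $c_1=0$, one can take $N_0=1$.
\end{theorem}

\begin{proof}
We use the duality argument of Schatz \cite{Schatz}. Suppose that
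$e\in V$ satisfies $B(e,v)=0$ for all $v\in S_N$. Let $\psi\in V$ solve
$B(v,\psi)=\int v\cdot e$ for all $v\in V$. Theorems~\ref{thm.reg} and
\ref{thm.approx}, applied to the transposed form and in degree one,
provide $\psi_N\in S_N$ with $\|\psi-\psi_N\|_{H^1}\le CN^{-1}\|e\|$.
Since $\|e\|^2=B(e,\psi-\psi_N)$, we get
\begin{equation}\label{eq.duality}
 \|e\|\le CN^{-1}\|e\|_{H^1}.
\end{equation}
By (A2), it follows that $c_0\|e\|_{H^1}^2\le2B(e,e)$ for $N\ge N_0$,
and for all $N$ if $c_1=0$.

For $e\in S_N$, this shows that the discrete problem is uniquely
solvable. For $e=u-u_N$ we have $B(e,e)=B(e,u-v)$ for all $v\in S_N$, so
that $\|e\|_{H^1}\le C\inf_{v\in S_N}\|u-v\|_{H^1}$. We conclude by
Theorems~\ref{thm.reg} and \ref{thm.approx}, \eqref{eq.duality}, and
\eqref{eq.dim}.
\end{proof}

\begin{remark}
The bound on $\gamma$ is sufficient, but we do not claim that it is
sharp. For the three dimensional Dirichlet Laplacian,
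\cite{ALW,AN} relate the grading to the singular exponents and refine
only near singular edges and vertices. Our meshes are graded toward all
facets of $K$, and they are in general not nested.
\end{remark}

\section{Complements and examples}\label{sec.compl}

We keep the assumptions of Theorem~\ref{thm.main}.

\subsection{Optimality of the rate}
The usual width argument shows that no choice of trial spaces improves
on \eqref{eq.goal}.

\begin{proposition}\label{prop.lower}
There is $c>0$ such that, for every subspace $S\subset V$ of finite
dimension $M\ge1$, some nonzero $f\in H^{m-1}(\Omega)$ has a solution
$u$ (with $G=0$) satisfying
$\inf_{v\in S}\|u-v\|_{H^1}\ge cM^{-m/n}\|f\|_{H^{m-1}}$.
\end{proposition}

\begin{proof}
Let $k$ be the least integer with $k^n>M$. Divide a fixed cube in the
interior of a simplex of $\cT^0$ into $k^n$ equal cubes, and place in
each a rescaled copy of a fixed nonzero test function. On the span of
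these functions we have $\|u\|_{H^{m+1}}\le Ck^m\|u\|_{H^1}$. The span
contains some $u\ne0$ that is orthogonal to $S$ in $H^1$. Integration by
parts shows that $u$ solves \eqref{eq.problem} with $G=0$ and
$\|f\|_{H^{m-1}}\le C\|u\|_{H^{m+1}}$, and $f\neq0$ by (A3). The
distance from $u$ to $S$ is $\|u\|_{H^1}\ge ck^{-m}\|f\|_{H^{m-1}}$.
\end{proof}

\subsection{Eigenvalues}
Eigenfunctions usually do not belong to $H^{m-1}(\cT^0)$, but the
spaces $\cK^k$ allow us to iterate the regularity theorem.

\begin{corollary}
Suppose that $B$ is symmetric and $c_1=0$. Let $\mu_k$ and $\mu_{k,N}$
be the $k$th eigenvalues of $B$, relative to the $L^2$ product, on $V$
and on $S_N$. Then, for each $k$ and all large $N$,
\[
 0\le\mu_{k,N}-\mu_k\le C_k\dim(S_N)^{-2m/n}.
\]
\end{corollary}

\begin{proof}
An eigenfunction $u$ solves \eqref{eq.problem} with $f=\mu u$ and $G=0$,
and it belongs to $\cK^0=L^2$. If $u\in\cK^{l-1}$, $1\le l\le m$, then
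Theorem~\ref{thm.reg} gives $u\in\cW^l_\eps\subset\cK^l$. Hence
$u\in\cW^m_\eps$. Let $\delta_N$ be the largest $H^1$ distance to $S_N$
of a unit vector in the span of the first $k$ eigenfunctions. By
Theorem~\ref{thm.approx}, $\delta_N\le C_kN^{-m}$. The classical
Rayleigh--Ritz estimate \cite{BO} states that
$0\le\mu_{k,N}-\mu_k\le C_k\delta_N^2$ once $\delta_N$ is small enough.
\end{proof}

\subsection{Boundary data}
Natural boundary data are covered by \eqref{eq.problem}, with no
compatibility conditions between adjacent faces. Let $F$ be the facet of
$T$ opposite to $p_i$. The vector field
$Y(x):=(x-p_i)/\operatorname{dist}(p_i,\operatorname{aff}F)$ has outer
normal component $1$ on $F$ and is tangent to the other facets. If
$g\in H^{m-1/2}(F)$ and $\tilde g\in H^m(T)$ extends $g$, then
\[
 \int_Fg\cdot v=\int_T\operatorname{div}\big((\tilde g\cdot v)\,Y\big).
\]
This is a right hand side with $f\in H^{m-1}(\cT^0)$ and
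$G\in H^m(\cT^0)$. Thus Theorem~\ref{thm.main} holds for Neumann data
and for flux jumps that are in $H^{m-1/2}$ on each facet. The same
identity turns a Robin term $\int_Fb\,u\cdot v$, with $b$ smooth, into
lower order terms that satisfy (A1).

\subsection{Two examples}

\begin{example}
Consider $-\operatorname{div}(a\nabla u)=f$, where the matrix $a$ is
uniformly positive definite and of class $C^m$ on each closed piece of a
polyhedral partition of $\Omega$. Suppose that each component of
$\Omega$ has a Dirichlet side. Choose $K$ subordinate to the partition.
Then (A1)--(A3) hold with $c_1=0$, and \eqref{eq.goal} follows for every
$m$ and $n$. Any number of materials may meet along a face, and any
number of Neumann faces may be adjacent.
\end{example}

\begin{example}
Let $d=n$, and let $B$ be the form of linear elasticity, with a
piecewise $C^m$ elasticity tensor that is uniformly positive on
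symmetric matrices. Korn's second inequality on each $T\in\cT^0$ gives
(A2), whatever the shape of $\Omega$. If each component of $\Omega$ has
a clamped side, then (A3) holds as well. Indeed, a displacement of zero
energy is an infinitesimal rigid motion on each simplex, and two such
motions that agree on a facet are equal. Theorem~\ref{thm.main}
therefore gives the optimal rate, in every degree, for composite
polyhedral bodies with traction free cracks.
\end{example}

\end{document}
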